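\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\cN{\mathcal{N}}
\def\cW{\mathcal{W}}
\def\id{\mathrm{id}}
\def\wt{\mathrm{wt}}

\title{A short proof of two formulas for type $GL_n$ Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove the alcove walk formula and the nonattacking fillings formula for the relative Macdonald polynomials $E^z_\mu$, for every shape, basement and reduced word, by a single elementary argument. The $E^z_\mu$ are determined by two relations and a normalization. We check that these relations survive when a row of the diagram moves past a block of shorter rows of equal length. A block with one row gives the alcove walks, and a block of empty rows gives the fillings. The proof starts from the definition of the Cherednik--Dunkl operators and needs only two operator identities in two variables.
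\end{abstract}

\setcounter{section}{-1}
\tableofcontents

\section{Introduction}

The nonsymmetric Macdonald polynomials $E_\mu$ are the joint eigenfunctions of the Cherednik--Dunkl operators \cite{Che95}. Applying Hecke operators to them produces the relative, or permuted basement, polynomials $E^z_\mu$ \cite{Fe11, Al16}. The main theorem of Guo and Ram \cite[Theorem 1.1]{GR21} expands $E^z_\mu$ in monomials in two ways:
\begin{itemize}
\item[(a)] as a sum over alcove walks, following Ram and Yip \cite{RY08};
\item[(b)] as a sum over nonattacking fillings, following Haglund, Haiman and Loehr \cite{HHL06} and Alexandersson \cite{Al16}.
\end{itemize}
This paper gives a short proof of that theorem.

Section 1 states the two formulas. Section 2 observes that they are built from the same weight, which counts marked points on an arc of a circle. Section 3 shows that two relations, (H) and (C), determine the $E^z_\mu$ up to a common scalar. Section 4 proves that both sums satisfy these relations. The heart of the argument is Proposition \ref{exchange}.

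The proof in \cite{GR21} builds the double affine Hecke algebra and its intertwiners, and expands a product of intertwiners to obtain (a). For (b) it compresses this expansion by the method of Lenart \cite{Len08}, and then converts the resulting permutation lengths into statistics of fillings. The proofs of (b) in \cite{HHL06} and \cite{Al16} combine the recursion of Knop and Sahi \cite{Kn96, Sa96} with a symmetry theorem coming from LLT polynomials. The argument below needs no intertwiners, compression or symmetry theorem. It does not even use the braid relations or the commutativity of the Cherednik--Dunkl operators.

Several of its ingredients are known. Recognizing Macdonald polynomials by relations like (H) and (C) is the method of qKZ families \cite{KT06}, which was applied to matrix products in \cite{CdGW15} and to multiline queues in \cite{CMW18}. The closest precedent is the work of Borodin and Wheeler \cite[Propositions 1.1 and 1.2]{BW19}. They prove versions of (H) and (C) for a vertex model, using the Yang--Baxter equation and a bijection, and afterwards match its configurations with fillings. The circular form of the weight is visible in \cite{HHL06} and \cite{CMW18}. The two cases of our recursion that we apply are the recursions of \cite[Propositions 4.1 and 4.3]{GR21}; see \cite{DM26} for a bijective treatment of the first. What we add is the direct check that one recursion, containing both, preserves (H) and (C).

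The reader comparing with \cite{GR21} should see Remark \ref{readings}, which settles three details in the printed weights.

\section{Fillings, walks and the two formulas}

This section defines the two kinds of objects and their weights, and states the theorem.

Fix $n\ge 1$ and $q,t^{\frac12}\in\CC^\times$ with $q^at^b\neq 1$ for all $(a,b)\in\ZZ^2\setminus\{(0,0)\}$. Write $[P]$ for $1$ if $P$ is true and $0$ otherwise. Let $s_i=(i,i+1)\in S_n$ and $c=s_1\cdots s_{n-1}$, so that $c(k)\equiv k+1 \pmod n$. Given $\mu\in\ZZ^n$, call $1,\ldots,n$ the \emph{rows} and $\mu_r$ the \emph{length} of row $r$, and order the rows by
$$r\prec s\qquad\hbox{if}\qquad r+n\mu_r<s+n\mu_s.$$
Thus rows are compared by length, with ties broken by position. Let $v_\mu(r)\in\{1,\ldots,n\}$ be the rank of $r$ in this order. This defines $v_\mu\in S_n$.

\subsection{Nonattacking fillings}

Let $\mu\in\ZZ_{\ge0}^n$ and $z\in S_n$. Let $dg(\mu)$ be the set of boxes $(i,j)$ with $1\le i\le n$ and $1\le j\le\mu_i$. Adding the \emph{basement} boxes $(i,0)$ gives $\widehat{dg}(\mu)$. Identify the box $(i,j)$ with the number $i+nj$, so that $b-n$ is the left neighbour of $b$. Put
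\begin{align*}
\mathrm{attack}(b)&=\{a\in\widehat{dg}(\mu)\mid b-n<a<b\},\qquad
\mathrm{Nleg}(b)=(b+n\ZZ_{>0})\cap dg(\mu),\\
\mathrm{Narm}(b)&=\{a\in\mathrm{attack}(b)\mid \#\mathrm{Nleg}(a)\le\#\mathrm{Nleg}(b)\}.
\end{align*}
A \emph{nonattacking filling} for $(z,\mu)$ is a map $T\colon\widehat{dg}(\mu)\to\{1,\ldots,n\}$ with $T(i,0)=z(i)$ for all $i$, and $T(a)\ne T(b)$ whenever $b\in dg(\mu)$ and $a\in\mathrm{attack}(b)$. For $b\in dg(\mu)$, let $\mathrm{bwn}(b)$ be the number of $a\in\mathrm{Narm}(b)$ with $T(a)$ strictly between $T(b)$ and $T(b-n)$, and let $d_b=q^{\#\mathrm{Nleg}(b)+1}t^{\#\mathrm{Narm}(b)+1}$. Then $\wt(T)=\prod_{b\in dg(\mu)}\wt_T(b)$, where
\begin{equation}\label{boxwt}
\wt_T(b)=x_{T(b)}\cdot\begin{cases}
1, &\hbox{if $T(b)=T(b-n)$,}\\[2pt]
\frac{1-t}{1-d_b}\,t^{\mathrm{bwn}(b)}, &\hbox{if $T(b)<T(b-n)$,}\\[4pt]
\frac{(1-t)d_b}{1-d_b}\,t^{-1-\mathrm{bwn}(b)}, &\hbox{if $T(b)>T(b-n)$.}
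\end{cases}
\end{equation}

\subsection{Alcove walks}

Let $W\supseteq S_n$ be the group of bijections $w\colon\ZZ\to\ZZ$ with $w(i+n)=w(i)+n$, and let $\overline{w}\in S_n$ be the permutation that $w$ induces modulo $n$. Define $\pi\in W$ by $\pi(i)=i+1$, so that $\overline{\pi}=c$. The length $\ell(w)$ is the number of pairs $i<j$ with $1\le i\le n$ and $w(i)>w(j)$.

Identifying $\mu\in\ZZ^n$ with the set $\{i+n\mu_i\mid 1\le i\le n\}$ gives an action of $W$ on $\ZZ^n$. Under it $S_n$ permutes coordinates and $\pi\mu=(\mu_n+1,\mu_1,\ldots,\mu_{n-1})$. Let $u_\mu$ be the shortest element with $u_\mu 0=\mu$. A \emph{reduced word} for $u_\mu$ is a word $\vec u=w_1\cdots w_L$ in $\pi,s_1,\ldots,s_{n-1}$ with product $u_\mu$ and with exactly $\ell(u_\mu)$ letters other than $\pi$.

An \emph{alcove walk} of type $(z,\vec u)$ is a sequence $p=(p_0,\ldots,p_L)$ in $W$ with $p_0=z$, in which each step is either $p_k=p_{k-1}w_k$ or a \emph{fold} $p_k=p_{k-1}$. Folds are allowed only when $w_k\ne\pi$. Write $z_k=\overline{p_k}$.

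Take symbols $K$ and $\varepsilon^\vee_i$, $i\in\ZZ$, with $\varepsilon^\vee_{i+n}=\varepsilon^\vee_i-K$, and let $W$ act by $w\varepsilon^\vee_i=\varepsilon^\vee_{w(i)}$. For $1\le i,j\le n$, the coroot $\varepsilon^\vee_i-\varepsilon^\vee_j-mK$ has shift $\mathrm{sh}=m$ and height $\mathrm{ht}=j-i$. When $w_k=s_i$, put
\begin{gather*}
\beta^\vee_k=(w_{k+1}\cdots w_L)^{-1}(\varepsilon^\vee_i-\varepsilon^\vee_{i+1}),\qquad
d_k=q^{\mathrm{sh}(-\beta^\vee_k)}t^{\mathrm{ht}(-\beta^\vee_k)},\qquad
\mu^{(k)}=w_k\cdots w_L0,\\
\mathrm{norm}(p_k)=\tfrac12\big(\ell(z_{k-1}s_iv^{-1}_{\mu^{(k)}})-\ell(z_{k-1}v^{-1}_{\mu^{(k)}})-1\big).
\end{gather*}
Then $\wt(p)=\prod_{k=1}^L\wt_p(k)$, where
\begin{equation}\label{stepwt}
\wt_p(k)=\begin{cases}
x_{z_{k-1}(1)}, &\hbox{if $p_k=p_{k-1}\pi$,}\\[2pt]
1, &\hbox{if $p_k=p_{k-1}s_i$,}\\[2pt]
\frac{1-t}{1-d_k}\,t^{\mathrm{norm}(p_k)}, &\hbox{for a fold at $s_i$ with $z_{k-1}(i)<z_{k-1}(i+1)$,}\\[4pt]
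\frac{(1-t)d_k}{1-d_k}\,t^{\mathrm{norm}(p_k)}, &\hbox{for a fold at $s_i$ with $z_{k-1}(i)>z_{k-1}(i+1)$.}
\end{cases}
\end{equation}

\subsection{The formulas for $E^z_\mu$}

Let $\cW^z_{\vec u}=\sum_p\wt(p)$, summed over the alcove walks of type $(z,\vec u)$. Let $\cN^z_\mu=\sum_T\wt(T)$, summed over the nonattacking fillings for $(z,\mu)$.

\begin{thm}\label{main}
For $\mu\in\ZZ^n_{\ge0}$, $z\in S_n$ and any reduced word $\vec u$ for $u_\mu$, the polynomial $E^z_\mu$ of \eqref{relative} satisfies
$$\hbox{\rm(a)}\quad E^z_\mu=\cW^z_{\vec u}\qquad\qquad\hbox{and}\qquad\qquad\hbox{\rm(b)}\quad E^z_\mu=\cN^z_\mu.$$
\end{thm}
\begin{proof}
By Propositions \ref{walks} and \ref{fillings}, both sums satisfy (H) and (C) as $z$ varies, and both contain $x^{z\mu}$ with coefficient $1$. By Proposition \ref{recognition} they equal $E^z_\mu$.
\end{proof}

For example, take $\mu=(0,0,1)$, $z=\id$ and $\vec u=s_2s_1\pi$. The four walks and the three fillings give the two sides of
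$$x_3+\frac{1-t}{1-qt}\,x_2+\frac{(1-t)t}{1-qt^2}\,x_1+\frac{(1-t)^2}{(1-qt)(1-qt^2)}\,x_1
\;=\;x_3+\frac{1-t}{1-qt}\,x_2+\frac{1-t}{1-qt}\,x_1.$$
Corollary \ref{compression} shows, as a consequence of the theorem, how walks group into fillings in general.

\begin{remark}\label{readings}
The weights in \cite{GR21} are taken from the recursions of its Section 4. In three places we follow those recursions rather than the displays in Section 1.3 of the arXiv text.
\begin{itemize}
\item[(i)] The condition written there as $p_{k-1}s_i<p_{k-1}$ is read as $z_{k-1}(i)<z_{k-1}(i+1)$.
\item[(ii)] The subscript of $v$ in $\mathrm{norm}(p_k)$ is the remaining shape $\mu^{(k)}$. With the printed subscript $z_{k-1}\mu$, formula (a) would already fail for $\mu=(0,1)$ and $z=s_1$.
\item[(iii)] In $\mathrm{bwn}(b)$ the entries $T(b)$ and $T(b-n)$ may come in either order, as they do in the worked example there.
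\end{itemize}
\end{remark}

\section{A weight on the circle}

In this section we write the weight of a box and the weight of a fold in terms of one function $\kappa$.

\subsection{The weight of a box}

Place $1,\ldots,n$ around a circle. For $y\ne y'$ let $\mathrm{arc}(y,y')=\{y+1,y+2,\ldots,y'-1\}$, read modulo $n$. Let $m\ge1$ and $S\subseteq\{1,\ldots,n\}$, and put $d=q^mt^{\#S+1}$. For $y,y'\notin S$ define $\kappa_{m,S}(y,y)=1$ and
\begin{equation}\label{kappa}
\kappa_{m,S}(y,y')=\frac{1-t}{1-d}\;q^{m[y>y']}\;t^{\#(S\cap\mathrm{arc}(y,y'))}\qquad\hbox{if $y\ne y'$.}
\end{equation}
Suppose $N$ elements of $S$ lie between $y$ and $y'$ in the usual order. The arc contains $N$ elements of $S$ if $y<y'$, and $\#S-N$ if $y>y'$. Hence
\begin{equation}\label{kappalinear}
\kappa_{m,S}(y,y')=\frac{1-t}{1-d}\,t^N\quad\hbox{if $y<y'$,}\qquad
\kappa_{m,S}(y,y')=\frac{(1-t)d}{1-d}\,t^{-1-N}\quad\hbox{if $y>y'$.}
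\end{equation}
In a nonattacking filling, two boxes at distance less than $n$ have different entries. So the entries in $\mathrm{Narm}(b)$ differ from each other and from $T(b)$ and $T(b-n)$, and \eqref{boxwt} says
\begin{equation}\label{boxkappa}
\wt_T(b)=x_{T(b)}\,\kappa_{m,S}\big(T(b),T(b-n)\big),\qquad m=\#\mathrm{Nleg}(b)+1,\quad S=T(\mathrm{Narm}(b)).
\end{equation}

\subsection{The weight of a fold}

\begin{lemma}\label{words}
Let $\vec u=w_1\cdots w_L$ be a nonempty word in $\pi,s_1,\ldots,s_{n-1}$.
\begin{itemize}
\item[(a)] It is a reduced word for $u_\mu$ if and only if $w_2\cdots w_L$ is a reduced word for $u_{w_1^{-1}\mu}$ and either $w_1=\pi$, or $w_1=s_i$ with $\mu_i<\mu_{i+1}$.
\item[(b)] In the latter case, a fold at the first step of a walk of type $(z,\vec u)$ has weight
$$\kappa_{m,z(A)}\big(z(i),z(i+1)\big),\qquad\hbox{where $m=\mu_{i+1}-\mu_i$ and $A=\{r\mid i\prec r\prec i+1\}$.}$$
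\end{itemize}
\end{lemma}
\begin{proof}
Multiplication by $\pi$ preserves length and multiplication by $s_i$ changes it by one. Moreover $\ell(ws_i)<\ell(w)$ exactly when $w(i)>w(i+1)$, and $\ell(s_iw)<\ell(w)$ exactly when $w^{-1}(i)>w^{-1}(i+1)$. By minimality, $u_\mu(1),\ldots,u_\mu(n)$ therefore lists the numbers $r+n\mu_r$ in increasing order. That is,
\begin{equation}\label{uinverse}
u_\mu^{-1}(r)=v_\mu(r)-n\mu_r\qquad\hbox{for $1\le r\le n$.}
\end{equation}

(a) By \eqref{uinverse}, the condition on $w_1$ says that $\ell(w_1^{-1}u_\mu)=\ell(u_\mu)-\ell(w_1)$, which holds for the first letter of any reduced word. When it holds, $w_1^{-1}u_\mu=u_{w_1^{-1}\mu}$. Indeed, if a shorter element $w$ carried $0$ to $w_1^{-1}\mu$, then $w_1w$ would contradict the minimality of $u_\mu$. Both implications follow.

(b) Write $v=v_\mu$. By \eqref{uinverse},
$$-\beta^\vee_1=u_\mu^{-1}(\varepsilon^\vee_i-\varepsilon^\vee_{i+1})=\varepsilon^\vee_{v(i)}-\varepsilon^\vee_{v(i+1)}-mK,\qquad\hbox{so}\qquad d_1=q^mt^{\#A+1}.$$
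In the one-line notation of $zv^{-1}$ the entry $z(i)$ precedes $z(i+1)$, and the entries separating them form the set $z(A)$. Swapping $z(i)$ and $z(i+1)$ gives $zs_iv^{-1}$. If $N$ elements of $z(A)$ lie between them in value, the swap changes the number of inversions by $\pm(2N+1)$, with a plus sign when $z(i)<z(i+1)$. So $\mathrm{norm}(p_1)$ is $N$ or $-1-N$ respectively, and \eqref{stepwt} agrees with \eqref{kappalinear}.
\end{proof}

\section{Macdonald polynomials and families}

In this section we define the $E^z_\mu$ and show how to recognize all $n!$ of them at once.

\subsection{The operators}

Let $S_n$ act on $\CC[x_1,\ldots,x_n]$ by permuting the variables. For $1\le k<n$ define
$$H_k=t-\frac{tx_k-x_{k+1}}{x_k-x_{k+1}}(1-s_k),\qquad T_k=t^{-\frac12}H_k,\qquad (gf)(x_1,\ldots,x_n)=f(x_2,\ldots,x_n,q^{-1}x_1).$$
The operator $H_k$ commutes with multiplication by $s_k$-invariant polynomials, and $1,x_k$ is a basis of $\CC[x_1,\ldots,x_n]$ over these. Evaluating on this basis, with $H_k1=t$, $H_k(x_k)=x_{k+1}$ and $H_k(x_{k+1})=tx_k+(t-1)x_{k+1}$, gives the operator identities
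\begin{equation}\label{rankone}
H_k^2=(t-1)H_k+t\qquad\hbox{and}\qquad H_kx_kH_k=t\,x_{k+1}.
\end{equation}
In particular $T_k$ is invertible. The Cherednik--Dunkl operators are $Y_i=T_{i-1}^{-1}\cdots T_1^{-1}\,g\,T_{n-1}\cdots T_i$. For $\mu\in\ZZ^n_{\ge0}$, the \emph{Macdonald polynomial} $E_\mu$ is the unique polynomial in which $x^\mu$ has coefficient $1$ and
\begin{equation}\label{eigen}
Y_iE_\mu=q^{-\mu_i}t^{\frac12(n+1)-v_\mu(i)}E_\mu\qquad\hbox{for $1\le i\le n$.}
\end{equation}
Existence and uniqueness are classical \cite{Che95}, and are reproved in Remark \ref{unique}. The \emph{relative Macdonald polynomial} is
\begin{equation}\label{relative}
E^z_\mu=t^{-\frac12(\ell(zv_\mu^{-1})-\ell(v_\mu^{-1}))}\,T_zE_\mu,
\end{equation}
where $T_z=T_{k_1}\cdots T_{k_l}$ for a reduced word $z=s_{k_1}\cdots s_{k_l}$.

\subsection{Families}

Given $z\in S_n$, say that the value $z(r)$ \emph{lies in row} $r$. A \emph{$\mu$-family} is a collection of polynomials $(F^z)_{z\in S_n}$ such that
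\begin{align}
H_kF^z&=t^{[r\prec s]}F^{s_kz} &&\hbox{if $k$ lies in row $r$ and $k+1$ lies in row $s>r$,}\tag{H}\\
gF^z&=q^{-\mu_r}F^{cz} &&\hbox{if $n$ lies in row $r$.}\tag{C}
\end{align}
For example, $F^z=1$ is a $0$-family.

\begin{prop}\label{recognition}
If $F$ is a $\mu$-family, then $F^{\id}$ satisfies the equations \eqref{eigen}. If in addition $x^\mu$ has coefficient $1$ in $F^{\id}$, then $F^z=E^z_\mu$ for all $z$.
\end{prop}
\begin{proof}
Fix $i$. Put $\theta_r=t^{\frac12}$ if $i\prec r$, and $\theta_r=t^{-\frac12}$ if $r\prec i$. Starting from $z=\id$, use (H) to raise the value in row $i$ to $n$, or to lower it to $1$. This gives
$$T_{n-1}\cdots T_iF^{\id}=\Big(\prod_{r>i}\theta_r\Big)F^{s_{n-1}\cdots s_i}
\qquad\hbox{and}\qquad
T_1\cdots T_{i-1}F^{\id}=\Big(\prod_{r<i}\theta_r^{-1}\Big)F^{s_1\cdots s_{i-1}}.$$
By (C), $gF^{s_{n-1}\cdots s_i}=q^{-\mu_i}F^{s_1\cdots s_{i-1}}$. Hence $Y_iF^{\id}=q^{-\mu_i}\big(\prod_{r\ne i}\theta_r\big)F^{\id}$. This is \eqref{eigen}, because $v_\mu(i)-1$ rows satisfy $r\prec i$.

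In the situation of (H), $\ell(s_kzv_\mu^{-1})-\ell(zv_\mu^{-1})$ is $1$ if $r\prec s$ and $-1$ otherwise. So (H) says that $T_k$ sends $t^{\frac12\ell(zv_\mu^{-1})}F^z$ to $t^{\frac12\ell(s_kzv_\mu^{-1})}F^{s_kz}$ whenever $\ell(s_kz)>\ell(z)$. If $F^{\id}=E_\mu$, applying this along any reduced word for $z$ gives $F^z=E^z_\mu$.
\end{proof}

\section{Recursions that produce families}

In this section we give two ways of making a family for one shape out of a family for another. We then show that the sum over walks and the sum over fillings are both built in this way from the $0$-family.

\subsection{Adding a box and moving a row}

\begin{prop}\label{rotation}
If $G$ is a $\nu$-family and $\mu=\pi\nu$, then $F^z=x_{z(1)}G^{zc}$ is a $\mu$-family.
\end{prop}
\begin{proof}
The shape $\mu$ is obtained by adding a box to the last row of $\nu$ and making it the first row. This preserves $\prec$, and $z$ and $zc$ put the same values in corresponding rows.

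We have $gx_k=x_{k+1}g$ for $k<n$ and $gx_n=q^{-1}x_1g$. So an extra factor $q^{-1}$ appears exactly when $n$ lies in the lengthened row, which proves (C).

In (H), if $r>1$ then $x_{z(1)}$ commutes with $H_k$ and the relation is inherited from $G$. If $r=1$, then (H) for $G$ gives $H_kG^{s_kzc}=t^{[s\prec r]}G^{zc}$. By \eqref{rankone},
\[H_kF^z=t^{-[s\prec r]}H_kx_kH_kG^{s_kzc}=t^{[r\prec s]}x_{k+1}G^{s_kzc}=t^{[r\prec s]}F^{s_kz}.\qedhere\]
\end{proof}

Now let $i\le j$, and suppose that $\mu_i=\cdots=\mu_{j-1}<\mu_j$. Call rows $i,\ldots,j-1$ \emph{short} and row $j$ \emph{long}. Let $\gamma$ be the shape obtained from $\mu$ by moving the long row in front of the short rows. Put
$$I=\{i,\ldots,j\},\qquad A=\{r\notin I\mid i\prec r\prec j\},\qquad m=\mu_j-\mu_i.$$
For $a\in I$ let $\sigma_a=s_{a-1}\cdots s_i$, so that $z\sigma_a$ is the list $z$ with the entry $z(a)$ moved to position $i$. Let $\kappa_j(z)=1$, and let $\kappa_a(z)=\kappa_{m,z(A)}(z(a),z(j))$ for $i\le a<j$.

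\begin{prop}\label{exchange}
Let $G$ be a $\gamma$-family such that $G^w$ does not depend on the order of the values $w(i+1),\ldots,w(j)$ in the short rows. Then
$$F^z=\sum_{a\in I}\kappa_a(z)\,G^{z\sigma_a}$$
is a $\mu$-family.
\end{prop}
\begin{proof}
If $i=j$ then $F=G$, so assume $i<j$. Moving the long row preserves $\prec$, and the short rows are consecutive in that order. Each row of $A$ comes after the short rows and before the long row. Every other row outside $I$ compares in the same way with all the rows of $I$. In the term $G^{z\sigma_a}$ the value $z(a)$ lies in the long row, the other values of $z(I)$ lie in short rows, and the remaining values have not moved.

\smallskip\noindent
\emph{Relation {\rm (C)}.} This holds term by term. Replacing $z$ by $cz$ rotates the circle, so the power of $t$ in \eqref{kappa} does not change. If $a=j$ or $n\notin\{z(a),z(j)\}$, then $\kappa_a(cz)=\kappa_a(z)$, and $n$ lies in rows of the same length in $F^z$ and in $G^{z\sigma_a}$. Otherwise there are two possibilities. If $z(j)=n$, then $\kappa_a(cz)=q^m\kappa_a(z)$ and the row of $n$ is shorter by $m$ in $G^{z\sigma_a}$. If $z(a)=n$, then $\kappa_a(cz)=q^{-m}\kappa_a(z)$ and that row is longer by $m$. In each case
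$$g\,\kappa_a(z)G^{z\sigma_a}=q^{-\mu_r}\kappa_a(cz)G^{cz\sigma_a},\qquad\hbox{where $z(r)=n$.}$$

For (H), let $r<s$ with $z(r)=k$ and $z(s)=k+1$. Put $z'=s_kz$ and $e=[r\prec s]$.

\smallskip\noindent
\emph{Relation {\rm (H)} when $r$ and $s$ are not both in $I$.} This also holds term by term. Since $I$ is an interval, $k$ still precedes $k+1$ in $z\sigma_a$. So (H) for $G$ gives $H_kG^{z\sigma_a}=t^{e_a}G^{z'\sigma_a}$ with $e_a\in\{0,1\}$, and we need
$$\kappa_a(z)=t^{e-e_a}\kappa_a(z').$$
We have $e_a=e$ and $\kappa_a(z)=\kappa_a(z')$, unless $a\ne j$ and one of $r,s$ is in $A$ while the other is $a$ or $j$. In those cases, swapping $k$ and $k+1$ carries one point of $z(A)$ across an end of $\mathrm{arc}(z(a),z(j))$:
$$\begin{array}{c|c|c|l}
&e&e_a&\hbox{the point of $z(A)$}\\ \hline
r=a,\ s\in A\quad\hbox{or}\quad r\in A,\ s=j &1&0&\hbox{leaves the arc}\\
r\in A,\ s=a\quad\hbox{or}\quad r=j,\ s\in A &0&1&\hbox{enters the arc}
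\end{array}$$
By \eqref{kappa}, the required equality holds in both lines.

\smallskip\noindent
\emph{Relation {\rm (H)} when $r,s\in I$.} Here $e=1$. For $y\in z(I)$, let $G_y$ be the common value of the $G^w$ for which $w(i)=y$ and $w$ agrees with $z$ outside $I$. Writing $\kappa=\kappa_{m,z(A)}$, we have
$$F^z=\sum_y\kappa(y,z(j))\,G_y\qquad\hbox{and}\qquad F^{z'}=\sum_y\kappa(y,z'(j))\,G_y.$$
Relation (H) for $G$ gives the first two of the following equations, and \eqref{rankone} then gives the third:
$$H_kG_y=tG_y\quad(y\ne k,k+1),\qquad H_kG_k=G_{k+1},\qquad H_kG_{k+1}=tG_k+(t-1)G_{k+1}.$$
Since $k,k+1\notin z(A)$, each $G_y$ with $y\ne k,k+1$ has the same coefficient in $F^z$ as in $F^{z'}$. So only $G_k$ and $G_{k+1}$ need attention. If $s<j$, their four coefficients are all equal, and $H_k(G_k+G_{k+1})=t(G_k+G_{k+1})$. If $s=j$, put $d=q^mt^{\#A+1}$. Then $\kappa(k,k+1)=\frac{1-t}{1-d}$ and $t\,\kappa(k+1,k)=\frac{(1-t)d}{1-d}$, so
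$$H_k\big(\kappa(k,k+1)G_k+G_{k+1}\big)=tG_k+\Big(\frac{1-t}{1-d}+t-1\Big)G_{k+1}=t\big(G_k+\kappa(k+1,k)G_{k+1}\big).$$
In both cases $H_kF^z=tF^{z'}$.
\end{proof}

\subsection{The sum over alcove walks}

\begin{prop}\label{walks}
If $\vec u$ is a reduced word for $u_\mu$, then $(\cW^z_{\vec u})$ is a $\mu$-family, and $x^{z\mu}$ has coefficient $1$ in $\cW^z_{\vec u}$.
\end{prop}
\begin{proof}
The empty word gives the $0$-family. Otherwise let $\vec u\,'$ be $\vec u$ without its first letter. The weight of step $k$ depends only on $z_{k-1}$, on $w_k\cdots w_L$, and on whether the step is a fold. Splitting off the first step and using Lemma \ref{words} gives
\begin{equation}\label{steprec}
\cW^z_{\pi\vec u\,'}=x_{z(1)}\cW^{zc}_{\vec u\,'}\qquad\hbox{and}\qquad
\cW^z_{s_i\vec u\,'}=\cW^{zs_i}_{\vec u\,'}+\kappa_i(z)\,\cW^z_{\vec u\,'}.
\end{equation}
The first is the construction of Proposition \ref{rotation}. The second is that of Proposition \ref{exchange} with $j=i+1$, where the hypothesis on the short rows is vacuous. By induction we have a $\mu$-family.

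Since $ws_i0=w0$ and $x^{w\pi0}=x_{\overline{w}(1)}x^{w0}$, the monomial of a walk $p$ is $x^{p_L0}$. If $p$ has a fold, then $z^{-1}p_L$ is shorter than $u_\mu$, so $p_L0\ne z\mu$. The walk without folds has weight $x^{z\mu}$.
\end{proof}

\subsection{The sum over nonattacking fillings}

\begin{prop}\label{fillings}
For $\mu\in\ZZ^n_{\ge0}$, $(\cN^z_\mu)$ is a $\mu$-family, and $x^{z\mu}$ has coefficient $1$ in $\cN^z_\mu$.
\end{prop}
\begin{proof}
We use induction on the number of boxes, starting from $\cN^z_0=1$. Let $j$ be the first nonempty row of $\mu$, and use the notation of Proposition \ref{exchange} with $i=1$. Then $\gamma=\pi\nu$, where
$$\nu=(0,\ldots,0,\mu_{j+1},\ldots,\mu_n,\mu_j-1).$$
The first box $b=(j,1)$ has $\mathrm{attack}(b)=\{(r,0)\mid r>j\}$, so its possible entries are the $z(a)$ with $a\le j$. Also $\#\mathrm{Nleg}(b)+1=\mu_j$, and $\mathrm{Narm}(b)$ consists of the $(r,0)$ with $r>j$ and $\mu_r<\mu_j$. When $j>1$ these rows form the set $A$. So by \eqref{boxkappa} the weight of $b$ is $\kappa_a(z)x_{z(a)}$, and this is also true when $j=1$.

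Delete $(j,0)$, shift the rest of row $j$ one column to the left, and make it the last row. The result is $\widehat{dg}(\nu)$, with $b$ in the basement. The order of the remaining boxes is unchanged. Each box of $dg(\mu)$ other than $b$ keeps its left neighbour, and hence keeps its sets $\mathrm{attack}$, $\mathrm{Nleg}$ and $\mathrm{Narm}$. In both diagrams the first $j-1$ basement entries affect neither the nonattacking condition nor the weights, so we may replace them by $z(1),\ldots,z(j)$ with $z(a)$ omitted. This is a bijection from the nonattacking fillings for $(z,\mu)$ with $T(b)=z(a)$ to those for $(z\sigma_ac,\nu)$, and it gives
\begin{equation}\label{boxrec}
\cN^z_\mu=\sum_{a=1}^j\kappa_a(z)\,G^{z\sigma_a},\qquad\hbox{where}\quad G^w=x_{w(1)}\cN^{wc}_\nu.
\end{equation}
By induction and Proposition \ref{rotation}, $G$ is a $\gamma$-family. As just observed, $G^w$ does not depend on the order of $w(2),\ldots,w(j)$. So Proposition \ref{exchange} shows that $(\cN^z_\mu)$ is a $\mu$-family.

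Suppose that $T$ has monomial $x^{z\mu}$. Equal entries are at distance at least $n$, so the $\mu_r$ boxes of $dg(\mu)$ containing $z(r)$ are, in order, at least $r+n,\ldots,r+n\mu_r$. Summed over all $r$, the two sides of these inequalities both give the sum of the boxes of $dg(\mu)$. So all of them are equalities, and $T$ is constant on rows. That filling is nonattacking and has weight $x^{z\mu}$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection{Two consequences}

\begin{remark}\label{unique}
\textbf{The definition of $E_\mu$.}
Proposition \ref{fillings} and the first assertion of Proposition \ref{recognition} do not assume that $E_\mu$ exists. They show that the $\cN^{\id}_\mu$ are nonzero homogeneous joint eigenvectors of the $Y_i$, with distinct systems of eigenvalues. In each degree there are as many of them as there are monomials, so they form a basis of $\CC[x_1,\ldots,x_n]$. Hence \eqref{eigen} has exactly one normalized solution.

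Also, by Theorem \ref{main}(a), the case $z=\id$ of \eqref{steprec} reads
$$E_{\pi\nu}=x_1E^c_\nu\qquad\hbox{and}\qquad
E_\mu=\Big(H_i+\frac{1-t}{1-q^{\mu_{i+1}-\mu_i}t^{v_\mu(i+1)-v_\mu(i)}}\Big)E_{s_i\mu}\quad\hbox{if $\mu_i<\mu_{i+1}$.}$$
This is the recursion by which $E_\mu$ is constructed in \cite{GR21}, so the two definitions agree.
\end{remark}

With $j$ and $\nu$ as in the proof of Proposition \ref{fillings}, the \emph{box-greedy word} of \cite{GR21} is defined by $u^\square_\mu=s_{j-1}\cdots s_1\pi\,u^\square_\nu$, with $u^\square_0$ empty. It is reduced by Lemma \ref{words}(a). For a walk $p$ of type $(z,u^\square_\mu)$, let $\psi(p)$ be the filling with basement $z$ whose other entries, in order, are the subscripts of the variables produced by the $\pi$-steps of $p$. The following is a form of the compression identity of \cite{Len08} and \cite[Corollary 1.2]{GR21}. Unlike \cite{GR21}, we define $\psi$ by reading entries and not by adding folds, because extra folds in one box can change the variables produced in later boxes.

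\begin{cor}\label{compression}
Each $\psi(p)$ is nonattacking, and every nonattacking filling $T$ for $(z,\mu)$ satisfies $\wt(T)=\sum_{\psi(p)=T}\wt(p)$.
\end{cor}
\begin{proof}
Let $M_a$ be the total weight of the choices in the first $j-1$ steps that bring $z(a)$ to position $1$. After the next step the permutation is $z\sigma_ac$, up to the order of its first $j-1$ entries, and that order is irrelevant to fillings of $\nu$. By induction it suffices to show that $M_a=\kappa_a(z)$. Theorem \ref{main} and \eqref{boxrec} give
$$\sum_aM_aG^{z\sigma_a}=E^z_\mu=\sum_a\kappa_a(z)G^{z\sigma_a}.$$
The monomial $x_{z(a)}^{\mu_j}\prod_{r>j}x_{z(r)}^{\mu_r}$ has coefficient $1$ in $G^{z\sigma_a}$. It does not occur in $G^{z\sigma_{a'}}$ for $a'\ne a$, since that polynomial is divisible by $x_{z(a')}$. Comparing coefficients gives $M_a=\kappa_a(z)$.
\end{proof}

\begin{thebibliography}{CdGW15}

\bibitem[Al16]{Al16} P.\ Alexandersson, \emph{Non-symmetric Macdonald polynomials and Demazure--Lusztig operators}, S\'em.\ Lothar.\ Combin.\ \textbf{76} (2019), B76d, arXiv:1602.05153.

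\bibitem[BW19]{BW19} A.\ Borodin and M.\ Wheeler, \emph{Nonsymmetric Macdonald polynomials via integrable vertex models}, arXiv:1904.06804.

\bibitem[CdGW15]{CdGW15} L.\ Cantini, J.\ de Gier and M.\ Wheeler, \emph{Matrix product formula for Macdonald polynomials}, arXiv:1505.00287.

\bibitem[Che95]{Che95} I.\ Cherednik, \emph{Nonsymmetric Macdonald polynomials}, Internat.\ Math.\ Res.\ Notices (1995), arXiv:q-alg/9505029.

\bibitem[CMW18]{CMW18} S.\ Corteel, O.\ Mandelshtam and L.\ Williams, \emph{From multiline queues to Macdonald polynomials via the exclusion process}, arXiv:1811.01024.

\bibitem[DM26]{DM26} G.\ Z.\ Dantas e Moura and O.\ Mandelshtam, \emph{Shape changing identities for permuted-basement nonsymmetric Macdonald polynomials}, arXiv:2606.02395.

\bibitem[Fe11]{Fe11} J.\ Ferreira, \emph{Row-strict quasisymmetric Schur functions, characterizations of Demazure atoms, and permuted basement nonsymmetric Macdonald polynomials}, Ph.D.\ thesis, 2011, arXiv:1303.3619.

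\bibitem[GR21]{GR21} W.\ Guo and A.\ Ram, \emph{Comparing formulas for type $GL_n$ Macdonald polynomials}, Algebr.\ Comb.\ \textbf{5} (2022), 849--883. Numbering refers to arXiv:2104.02942.

\bibitem[HHL06]{HHL06} J.\ Haglund, M.\ Haiman and N.\ Loehr, \emph{A combinatorial formula for nonsymmetric Macdonald polynomials}, Amer.\ J.\ Math.\ \textbf{130} (2008), arXiv:math/0601693.

\bibitem[KT06]{KT06} M.\ Kasatani and Y.\ Takeyama, \emph{The quantum Knizhnik--Zamolodchikov equation and non-symmetric Macdonald polynomials}, arXiv:math/0608773.

\bibitem[Kn96]{Kn96} F.\ Knop, \emph{Integrality of two variable Kostka functions}, J.\ Reine Angew.\ Math.\ \textbf{482} (1997).

\bibitem[Len08]{Len08} C.\ Lenart, \emph{On combinatorial formulas for Macdonald polynomials}, Adv.\ Math.\ \textbf{220} (2009).

\bibitem[RY08]{RY08} A.\ Ram and M.\ Yip, \emph{A combinatorial formula for Macdonald polynomials}, Adv.\ Math.\ \textbf{226} (2011).

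\bibitem[Sa96]{Sa96} S.\ Sahi, \emph{Interpolation, integrality, and a generalization of Macdonald's polynomials}, Internat.\ Math.\ Res.\ Notices (1996), no.\ 10.

\end{thebibliography}

\end{document}
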